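\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sm}{\setminus}
\newcommand{\N}{\mathbb N}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{A short proof of the twin theorem for rayless graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Bonato, Bruhn, Diestel and Spr\"ussel showed that a rayless graph with a
  twin has infinitely many twins. We give a short, self-contained proof
  of their theorem in all its versions.
\end{abstract}

\section{Introduction}

A \emph{weak embedding} of a graph $G$ in a graph $H$ is an isomorphism
from $G$ to a subgraph of $H$. It is \emph{strong} if that subgraph is
induced. Fix either notion of embedding. Two graphs are \emph{siblings} if
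each embeds in the other, and siblings that are not isomorphic are
\emph{twins}. Twins are always counted up to isomorphism.

For example, subdivide every edge of an infinite star once. Attaching $n$
new leaves to the centre yields a different twin of this tree for every
$n\ge1$. Bonato and Tardif~\cite{BT} conjectured that a tree which has
another tree as a twin always has infinitely many such twins. They proved
this for trees that are \emph{rayless}, that is, contain no infinite path.
Bonato, Bruhn, Diestel and Spr\"ussel~\cite{BBDS} extended the result to
rayless graphs of any cardinality:

\begin{theorem}\label{main}
  Both for weak and for strong embeddings:
  \begin{enumerate}
  \item\label{all} every rayless graph that has a twin has infinitely many
    twins;
  \item\label{conn} every connected rayless graph that has a connected twin
    has infinitely many connected twins.
  \end{enumerate}
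\end{theorem}

The conjecture of Bonato and Tardif also holds for rooted
trees~\cite{Tyomkyn} and for trees containing no subdivision of the infinite
binary tree~\cite{LPS}. In general it is false, by an example of
Tateno~\cite{ALTW}.

\medbreak

The purpose of this note is to simplify the proof of Theorem~\ref{main}.
From~\cite{BBDS} we keep the outer induction: one fixes a canonical finite
set of vertices, splits the graph into pieces along this set, and asks
whether a piece has a connected twin. If it does, one substitutes twins for
it. For rooted trees, this substitution and the case distinction go back
to~\cite{BT}; see also~\cite[Section~2]{Tyomkyn}.

The difficulty lies in the other case, which takes up most of the proof
in~\cite{BBDS}. There the action of a self-embedding on the pieces is
recorded in an auxiliary digraph. An analysis of its paths and cycles gives
a partition of the pieces, further self-embeddings are assembled from this
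partition, and twins are then constructed in two different ways, depending
on whether a piece occurs finitely or infinitely often.

We replace all of this with one count, Lemma~\ref{absorb}. If two siblings
have different numbers of pieces that are siblings of $A$, then the pieces
strictly larger than $A$ have room for the surplus, and therefore for all
those pieces. No self-embedding has to be analysed, and finite and infinite
multiplicities lead to the same construction. The count ends by iterating an
inequality of the form $G+F\le G$. This step is familiar for disjoint
unions; compare the lemmas of Hahn, Pouzet and Woodrow on disconnected
siblings~\cite[Sections~1.2 and~2.1]{HPW}.

Section~\ref{sec:rank} supplies the standard facts about rayless graphs that
we need, and Section~\ref{sec:proofs} contains the proof of
Theorem~\ref{main}.

\section{Rank and kernel of a rayless graph}\label{sec:rank}

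Graphs are simple, connected graphs are non-empty, and $0\in\N$. The material
in this section is due to Schmidt~\cite{Schmidt}; see also
Halin~\cite{Halin}. It is quoted without proof in~\cite{BBDS}, and we include
a proof only to be self-contained.

\begin{definition}\label{def:rank}
  Recursively for all ordinals $\alpha$, a graph $G$ has \emph{rank}
  $\rk(G)=\alpha$ if it has no smaller rank and there is a finite set
  $S\subseteq V(G)$ such that all components of $G-S$ have rank less than
  $\alpha$. We say that such a set $S$ \emph{reduces}~$G$.
\end{definition}

Thus the graphs of rank $0$ are the finite ones, and each is reduced only by
its whole vertex set.

\begin{lemma}\label{kernel}
  Every rayless graph $G$ has a rank, and it has a reducing set $K(G)$, its
  \emph{kernel}, that is contained in all its reducing sets. If $H$ is a
  sibling of $G$, then $\rk(H)=\rk(G)$ and every embedding $G\to H$ maps
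  $K(G)$ onto $K(H)$.
\end{lemma}

\begin{proof}
  Deleting finitely many vertices from a graph without a rank leaves a
  component without a rank. So if $G$ has no rank, we can pick a component
  $C_0$ without a rank and a vertex $v_0\in C_0$, and then successively a
  component $C_{n+1}$ of $C_n-v_n$ without a rank and a neighbour
  $v_{n+1}\in C_{n+1}$ of $v_n$. This gives an infinite path $v_0v_1\dots$,
  a contradiction.

  If $G\subseteq H$ and $S$ reduces $H$, then every component of $G-S$ lies
  in a component of $H-S$. By induction on $\rk(H)$ it follows that
  $\rk(G)\le\rk(H)$, and that $S\cap V(G)$ reduces $G$ if the ranks are
  equal.

  Let $K$ be a minimal reducing set of $G$, and suppose that another
  reducing set $T$ misses some $v\in K$. Let $C$ be the component of
  $G-(K\sm\{v\})$ containing $v$. The components of $C-v$ are components of
  $G-K$. Let $D_1,\dots,D_m$ be those that meet $T$, and let $D_0$ be the
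  union of the others. Then $D_0$ lies in the component of $G-T$ containing
  $v$, so $\beta:=\max_i\rk(D_i)<\rk(G)$. Deleting $v$ and a reducing set of
  each $D_i$ from $C$ shows that $\rk(C)\le\beta$. Hence $K\sm\{v\}$ reduces
  $G$, a contradiction. So we may put $K(G):=K$.

  Finally, let $f\colon G\to H$ be an embedding between siblings. By the
  second paragraph, their ranks are equal and $f^{-1}(K(H))$ reduces $G$.
  Thus $f(K(G))\subseteq K(H)$. By symmetry $|K(H)|\le|K(G)|$, so equality
  holds.
\end{proof}

The empty set cannot reduce a connected graph. Moreover, by
Lemma~\ref{kernel}, every copy of a rayless graph in itself contains the
kernel. Hence:
\begin{equation}\label{nottwo}
  \begin{minipage}[c]{0.8\textwidth}\em
    A connected rayless graph has a non-empty kernel, and it does not
    contain two disjoint copies of itself.
  \end{minipage}
\end{equation}

\section{The proofs}\label{sec:proofs}

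From now on all graphs are rayless. Embeddings are either all weak or all
strong; the proofs are the same for both readings.

Let $S$ be a finite set. A graph \emph{over $S$} is a graph whose vertex set
contains $S$. Embeddings and isomorphisms \emph{over $S$} are those that fix
$S$ pointwise, and they define siblings and twins over $S$. When $S$ is
understood, we write $G\le H$ if $G$ embeds in $H$ over $S$, and $G\sim H$ if
$G\le H\le G$. Note that siblings over $S$ induce the same graph on $S$. We
call $G$ \emph{connected over $S$} if $G-S$ is connected. The \emph{pieces}
of $G$ over $S$ are the graphs $G[S\cup V(C)]$, where $C$ is a component of
$G-S$.

Given graphs over $S$ that all induce the same graph on $S$, we form their
\emph{sum}, written with $+$, by gluing disjoint copies of them along $S$.
The empty sum is the common graph on $S$, and $\kappa A$ is the sum of
$\kappa$ copies of $A$. Every graph over $S$ is the sum of its pieces.
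Embeddings of summands combine to an embedding of sums. Conversely, an
embedding $G\to H$ over $S$ embeds each piece of $G$ in a piece of $H$,
because it maps connected subgraphs of $G-S$ to connected subgraphs of $H-S$.

\begin{lemma}\label{absorb}
  Let $G$ and $H$ be siblings over $S$, and let $A$ be a piece of $G$.
  Suppose that exactly $\kappa$ pieces of $G$ and exactly $\lambda$ pieces
  of $H$ are siblings of $A$ over $S$, where $\lambda<\kappa$. Then, for every
  $n\in\N$, replacing these $\kappa$ pieces of $G$ with $n$ copies of $A$
  yields a sibling of $G$ over $S$.
\end{lemma}

\begin{proof}
  Call a piece $P$ \emph{large} if $A\le P$ but $P\not\le A$. Let $G^+$ and
  $H^+$ be the sums of the large pieces of $G$ and of $H$. A large piece can
  embed only in a large piece. So an embedding $f\colon G\to H$ maps $G^+$
  into $H^+$, and likewise $H^+\le G^+$.

  Each of our $\kappa$ pieces is mapped by $f$ either into $H^+$ or into one
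  of the $\lambda$ pieces of $H$ that are siblings of $A$. No two go into
  the same sibling of $A$, since $A+A\not\le A$ by~\eqref{nottwo}. So if
  $\mu$ of them go into $H^+$, then
  \[
    \kappa\le\lambda+\mu
    \qquad\text{and}\qquad
    G^++\mu A\le H^+\le G^+ .
  \]
  Iterating the second inequality gives $G^++m\mu A\le G^+$ for all
  $m\in\N$. By the first, $\mu\ge1$, and $\mu=\kappa$ if $\kappa$ is
  infinite. Hence $m\mu\ge\max\{\kappa,n\}$ for some $m\in\N$, and therefore
  \[
    G^++\kappa A\sim G^+\sim G^++nA .
  \]
  Adding the pieces of $G$ that are neither large nor siblings of $A$ to
  both sides proves the lemma.
\end{proof}

Theorem~\ref{main} is the case $X=\emptyset$ of our last lemma, which is a
version of the inductive statement in~\cite{BBDS} with $X$ fixed pointwise.

\begin{lemma}\label{induct}
  Let $G$ and $H$ be twins over a finite set $X$. Then $G$ has infinitely
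  many twins over $X$. If $G$ and $H$ are both connected over $X$, then these
  twins can be chosen connected over $X$.
\end{lemma}

\begin{proof}
  We apply induction on $\rk(G-X)$, for all finite sets $X$ at once. Put
  $K:=K(G-X)$ and $S:=X\cup K$.

  We may assume that $H$ is a subgraph of $G$, induced in the strong case.
  An embedding $G\to H$ over $X$ is then a self-embedding of $G$, so it
  permutes $K$ by Lemma~\ref{kernel}. Some positive power of it fixes $S$
  pointwise, and this power still maps $G$ into $H$. Thus $G$ and $H$ are
  twins over $S$. By Lemma~\ref{kernel} again,
  \begin{equation}\label{same}
    \text{\em $K(G'-X)=K$ and $\rk(G'-X)=\rk(G-X)$ whenever $G'\sim G$ over $S$.}
  \end{equation}
  In particular, $G$ and $H$ now play symmetric roles.

  Let us work over $S$ and construct pairwise non-isomorphic siblings
  $G_0,G_1,\dots$ of $G$. As $G$ and $H$ are not isomorphic, one of them, say
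  $G$, has a piece $A$ such that more pieces of $G$ than of $H$ are
  isomorphic to $A$.

  Suppose first that $A$ has a connected twin. As $A-S$ is a component of
  $(G-X)-K$, it has smaller rank than $G-X$. By induction, $A$ has pairwise
  non-isomorphic connected twins $A_0,A_1,\dots$. Obtain $G_n$ from $G$ by
  replacing every piece that is a sibling of $A$ with a copy of $A_n$. Then
  $G_n\sim G$, and $G_n$ has a piece isomorphic to $A_m$ if and only if
  $m=n$.

  Suppose now that $A$ has no connected twin. Then the pieces that are
  siblings of $A$ are just those isomorphic to $A$. So Lemma~\ref{absorb}
  applies, and gives a sibling $G_n$ of $G$ with exactly $n$ pieces
  isomorphic to $A$.

  It remains to pass from $S$ back to $X$. By~\eqref{same} and
  Lemma~\ref{kernel}, every isomorphism $G_i\to G_j$ over $X$ permutes $K$.
  If isomorphisms $G_i\to G_j$ and $G_i\to G_k$ over $X$ agree on $K$, then
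  $G_j$ and $G_k$ are isomorphic over $S$, so $j=k$. Hence each isomorphism
  class over $X$ contains at most $|K|!$ of the $G_n$, and $G$ has
  infinitely many twins over $X$ among them.

  Finally, let $G-X$ be connected. Then $K\ne\emptyset$, and every component
  of $G-S$ has a neighbour in $K$. So does every component of $G_n-S$, since
  each piece of $G_n$ is a sibling over $S$ of a piece of $G$. As $K$ lies in
  a copy of the connected graph $G-X$ in $G_n-X$, the graph $G_n-X$ is
  connected.
\end{proof}

\end{document}
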